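# Talagrand's inequality from a log-Sobolev inequality: infinite range, spin glasses, and the optimal constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Völlering proved that a finite-range particle system with a log-Sobolev inequality satisfies Talagrand's $L^1$–$L^2$ inequality. We replace finite range by an operator-norm bound on the interaction. The norm need not be small, and no lower bound on marginals is needed. A signed version gives the Talagrand and Kahn–Kalai–Linial (KKL) inequalities for the Sherrington–Kirkpatrick model at $\beta<1/2$. For Markov random fields of degree $\Delta$, spectral gap $\kappa$ and log-Sobolev constant $\rho$, we show that the optimal constant has order $\Delta/(\kappa\rho)$.

## 1. Introduction

Let $V$ be finite or countable, and let $X=(X_i)_{i\in V}$ have law $\mu$ on a product of Polish spaces. Unlabelled norms of functions are $L^2(\mu)$ norms. The heat-bath Glauber dynamics is described by
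$$P_if=\mathbb E[f\mid X_j,\ j\ne i],\qquad D_i=1-P_i,\qquad \mathcal E(f)=\sum_i\|D_if\|^2 .$$
Our standing hypothesis is that, for some $\kappa\ge\rho>0$ and all $f\in L^2(\mu)$,
$$\operatorname{Var}f\le\frac1\kappa\,\mathcal E(f),\qquad \operatorname{Ent}f^2\le\frac2\rho\,\mathcal E(f).\tag{1}$$
The second inequality implies the first with $\kappa=\rho$.

Let $\Phi(s)=s^2/\log(e+|s|)$ and $\|g\|_\Phi=\inf\{a>0:\mathbb E\,\Phi(g/a)\le1\}$. *Talagrand's inequality* with constant $C_T$ is
$$\operatorname{Var}f\le C_T\sum_i\|D_if\|_\Phi^2.\tag{T}$$
It implies the usual $L^1$–$L^2$ form, because by [T, Lemma 2.5] there is a universal $C_0$ with
$$\|g\|_\Phi^2\le C_0\,\Theta(g),\qquad \Theta(g):=\frac{\|g\|_2^2}{1+\log(\|g\|_2/\|g\|_1)},\quad\Theta(0):=0.\tag{2}$$

### Previous results

Talagrand [T] proved (T) for Bernoulli product measures. Cordero-Erausquin and Ledoux [CL] extended it to hypercontractive semigroups satisfying a pointwise commutation relation. For dependent spins, the best results I know are the following.

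* **Völlering [V]** deduced (T) from (1) for finite-range systems on groups. For an interaction neighbourhood $\mathcal N$, his constant has order $e^{72|\mathcal N|^2(1+|\mathcal N|)^2}2^{1/(2\rho)}/\rho$. He also showed that (T) implies a log-Sobolev inequality.

* **Koehler, Lifshitz, Minzer and Mossel [KLMM]** treated Markov random fields of degree $\Delta$ with $q$ spin values. They assume bounded marginals: $\mu(x)/\mu(x')\le b$ whenever $x,x'$ differ at one site. Their $L^1$–$L^2$ constant is $O(q^4b^4\Delta^2)$ for fixed $\rho$. (The arXiv version states a factor $\rho^{-1}$. Its proof multiplies $(1-e^{-\rho T})^{-1}$ by a bound of order $\rho^{-1}$, so as written it gives $\rho^{-2}$.)

* **Chen, Chen and Zhang [CCZ]** replaced bounded degree by pointwise gradient estimates, keeping bounded marginals. Their main theorem covers measures on $\{\pm1\}^n$ whose Dobrushin matrix $R$ satisfies $\|R\|_{1\to1}=O(1)$ and $\|R\|_{2\to2}\le1-\delta$. They also prove surface-area inequalities, which are not considered here.

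None of these gives a dimension-free bound for a mean-field spin glass. There $\Delta=n-1$, and $\log b$ and the norms of $R$ diverge with $n$.

### New results

Let $P_{ij}$ be the orthogonal projection onto $\operatorname{Ran}P_i\cap\operatorname{Ran}P_j$. Define
$$c_{ij}=\|P_iP_j-P_{ij}\|_{L^2\to L^2},\qquad \Lambda=\|(c_{ij})\|_{\ell^2\to\ell^2}+\sup_i\sum_jc_{ij}^2 .$$
The matrix $(c_{ij})$ is symmetric, with zero diagonal and entries in $[0,1]$. We will see that $c_{ij}$ is at most the worst-case maximal correlation of $X_i$ and $X_j$ given the other spins.

**Theorem 1.** *If (1) holds and $\Lambda<\infty$, then (T) holds for every $f\in L^2(\mu)$ with*
$$C_T=\frac8\rho\Big(4+\frac\Lambda\kappa\Big).$$
*Moreover:*

*(a) For a Markov random field of degree at most $\Delta$, with arbitrary spin spaces and possibly hard constraints, $\Lambda\le2\Delta$, and (T) holds with constant $16(\Delta+2)/(\kappa\rho)$.*

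*(b) For a Gibbs measure with potentials $(U_S)$ and arbitrary one-site reference measures, $\Lambda\le8\sup_i\sum_{S\ni i}(|S|-1)\|U_S\|_\infty$.*

*(c) For a fully supported measure on a finite product of finite sets, with Dobrushin matrix $R$, we have $\Lambda\le\|R\|_{2\to2}+\|R\|_{2\to2}^2$.*

Part (a) removes $q$ and $b$ from the bound of [KLMM] and lowers $\Delta^2$ to $\Delta$. Bounded marginals and $\|R\|_{2\to2}\le1-\delta$ imply (1) by [M]. So (c) recovers the $L^1$–$L^2$ and KKL parts of the main theorem of [CCZ] without their hypothesis on $\|R\|_{1\to1}$.

The bound in (a) is optimal in all three parameters at once.

**Theorem 2.** *There is a universal $c>0$ with the following property. For all $\Delta\ge20$ and $0<\rho\le\kappa\le c$, there is a finite Markov random field of degree at most $\Delta$, with at most six values per site, that satisfies (1) and admits a $\pm1$-valued function $f$ with*
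$$1=\operatorname{Var}f\ \ge\ \frac{c\,\Delta}{\kappa\rho}\sum_i\Theta(D_if).$$

In particular, (1) alone does not imply (T) with a constant depending only on $\kappa$ and $\rho$. A related obstruction on Schreier graphs appears in [OW]. Our examples have hard constraints, and I do not determine the optimal dependence on $\Delta$ under bounded marginals.

The next theorem exploits cancellation between interactions of different signs. On $\{\pm1\}^n$ we use Talagrand's original derivative $\partial_if(x)=\frac12\big(f(x^{i\to1})-f(x^{i\to-1})\big)$.

**Theorem 3.** *Let $\mu\propto e^H$ on $\{\pm1\}^n$ and $J_{ij}(x)=\partial_i\partial_jH(x)$. Suppose that, for all $x$ and $i$,*
$$\lambda_{\max}(J(x))\le\lambda,\qquad \sum_jJ_{ij}(x)^2\le\sigma^2 .$$
*Suppose (1) holds with $\mathcal E$ replaced by $\mathcal E_\partial(f)=\sum_i\|\partial_if\|^2$. Then, with $B=e^{4\sigma}$,*
$$\operatorname{Var}f\le\frac{16B}\rho\Big(3+\frac{\lambda+10B\sigma^2}\kappa\Big)\sum_i\|\partial_if\|_\Phi^2 .$$

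**Corollary 4.** *Fix $\beta<1/2$. Let $\mu(x)\propto\exp\big(\sum_{i<j}J_{ij}x_ix_j+\langle h,x\rangle\big)$, with $J_{ij}$ independent $N(0,\beta^2/n)$. With probability $1-o(1)$, simultaneously for all $h\in\mathbb R^n$ and all $f$,*
$$\operatorname{Var}f\le C_\beta\sum_i\|\partial_if\|_\Phi^2 .$$
*On the same event, every $\pm1$-valued $f$ satisfies $\max_i\mu(\partial_if\ne0)\ge c_\beta\operatorname{Var}(f)\,(\log n)/n$. For any given external field, the same conclusions hold for finite mixtures of $p$-spin models at sufficiently high temperature.*

Völlering also allows update rules other than the heat bath. Section 6 improves his constant in that generality.

**Method.** We solve the Poisson equation $Au=f-\mathbb Ef$ and apply the log-Sobolev inequality to each derivative of $u$. This needs only an $L^2$ bound on the second derivatives of $u$, and no pointwise commutation.

The view of (T) as a dual log-Sobolev inequality goes back to [T, BH]. Expanding $\|Au\|^2$ over pairs of sites is the Bochner method for spectral gaps [BCDP, W], and angles between projections are used for the same purpose in [FNW]. Those arguments discard the nonnegative second-derivative term, which is the term we use.

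## 2. A second-derivative criterion

Write $[w]^2=\operatorname{Ent}w^2+2e\|w\|^2$. This is homogeneous of degree two in $w$.

**Lemma 5.** $\mathbb E|gw|\le2\|g\|_\Phi\,[w]$.

*Proof.* We claim that, for $s,t\ge0$,
$$st\le\Phi(s)+t^2\log(2e+t^2).$$
This is clear if $t\le s/\log(e+s)$. Otherwise
$$s<t\log(e+s)\le t\sqrt{e+s}\le\tfrac12(t^2+e+s).$$
Then $s<t^2+e$, so $st\le t^2\log(e+s)\le t^2\log(2e+t^2)$.

By homogeneity assume $\|g\|_\Phi=[w]=1$. Then $\mathbb E\,\Phi(g)\le1$ and $\|w\|\le1$. Using $\log(a+b)\le\log a+b/a$,
$$\mathbb E\,w^2\log(2e+w^2)\le\mathbb E\,w^2\log\Big(\frac{w^2}{\|w\|^2}+2e\Big)\le\operatorname{Ent}w^2+2e\|w\|^2=1 .$$
Integrating the claim finishes the proof. ∎

**Proposition 6.** *Let $\nabla_i$ be bounded operators on $L^2(\mu)$ that annihilate constants. Suppose the form $\mathcal E(f)=\sum_i\|\nabla_if\|^2$ is densely defined and satisfies (1), and let $A\ge0$ be its self-adjoint operator. Assume that, for some $a,b\ge0$ and all $u\in\operatorname{Dom}A$, $f\in L^2$,*
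$$\sum_{i,j}\|\nabla_j\nabla_iu\|^2\le a\|Au\|^2+b\,\mathcal E(u),\tag{3}$$
$$\langle f,Au\rangle=\sum_i\langle\nabla_if,\nabla_iu\rangle.\tag{4}$$
*(For finite $V$, (4) is automatic.) Then*
$$\operatorname{Var}f\le\frac8\rho\Big(a+3+\frac b\kappa\Big)\sum_i\|\nabla_if\|_\Phi^2 .$$

*Proof.* Assume $\mathbb Ef=0$. By the Poincaré inequality, $u=A^{-1}f$ exists and $\mathcal E(u)\le\|f\|^2/\kappa$. Apply the log-Sobolev inequality to each $\nabla_iu$, then use (3) and $\rho\le\kappa$:
$$\sum_i[\nabla_iu]^2\le\frac2\rho\sum_{i,j}\|\nabla_j\nabla_iu\|^2+2e\,\mathcal E(u)\le\frac2\rho\Big(a+e+\frac b\kappa\Big)\|f\|^2 .$$
By (4), Lemma 5 and Cauchy–Schwarz,
$$\|f\|^4=\langle f,Au\rangle^2\le4\sum_i\|\nabla_if\|_\Phi^2\ \sum_i[\nabla_iu]^2 .$$
Combine the two displays. ∎

## 3. Proof of Theorem 1

**Lemma 7.** *Let $Q$ be the orthogonal projection onto $\operatorname{Ran}D_i\cap\operatorname{Ran}D_j$. For all $u\in L^2$,*
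$$0\le\|D_jD_iu\|^2-\|Qu\|^2\le c_{ij}^2\|D_iu\|^2,$$
$$\big|\langle D_iu,D_ju\rangle-\|Qu\|^2\big|\le c_{ij}\|D_iu\|\,\|D_ju\|.$$

*Proof.* Write $c=c_{ij}$. The operator $T=P_jP_i$ preserves $W=\operatorname{Ran}P_j\cap\ker P_{ij}$ and is self-adjoint on it. For $\phi\in W$ we have $\langle\phi,T\phi\rangle=\|P_i\phi\|^2\le c^2\|\phi\|^2$, so $0\le T\le c^2\le 1$ on $W$. Since $D_jD_i\phi=-D_jP_i\phi$,
$$\|D_jD_i\phi\|^2=\langle\phi,T(1-T)\phi\rangle\le c^2\langle\phi,(1-T)\phi\rangle=c^2\|D_i\phi\|^2 .$$
Every $v\in\operatorname{Ran}P_i+\operatorname{Ran}P_j$ has $D_iv=D_i\phi$ for some $\phi\in W$, and such $v$ are dense in $\ker Q$. Hence $\|D_jD_iv\|\le c\|D_iv\|$ for all $v\in\ker Q$.

Now take $v=u-Qu$. Both $D_i$ and $D_j$ fix $Qu$ and preserve $\ker Q$. Therefore
$$\|D_jD_iu\|^2=\|Qu\|^2+\|D_jD_iv\|^2,\qquad \langle D_iu,D_ju\rangle=\|Qu\|^2+\langle D_jD_iv,D_jv\rangle .$$
For the same reason $\|D_iv\|\le\|D_iu\|$ and $\|D_jv\|\le\|D_ju\|$. Both claims follow. ∎

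For finite $F\subset V$ put $A_F=\sum_{i\in F}D_i$. Summing Lemma 7 over $i,j\in F$ gives
$$\Big|\sum_{i,j\in F}\|D_jD_iu\|^2-\|A_Fu\|^2\Big|\le\Lambda\sum_{i\in F}\|D_iu\|^2=\Lambda\langle u,A_Fu\rangle.\tag{5}$$
For finite $V$ this gives (3) with $a=1$ and $b=\Lambda$, and Proposition 6 yields the stated $C_T$.

**Infinite $V$.** The form $\mathcal E$ is closed, and its domain contains the dense set of bounded local functions. An increasing sequence of closed nonnegative forms with densely defined limit converges in the strong resolvent sense [S]. So for $u\in\operatorname{Dom}A$ and $F\uparrow V$,
$$u_F:=(1+A_F)^{-1}(1+A)u\to u,\qquad A_Fu_F=(1+A)u-u_F\to Au .$$
Apply (5) to $u_F$ and use Fatou's lemma. This gives (3) with $a=1$ and $b=\Lambda$.

Thus both $\sum_{i,j}\|D_jD_iu\|^2$ and $\sum_i\|D_iu\|^2$ converge. By (5), $\|A_Fu\|$ is small whenever $F$ avoids a large finite set. So $\sum_iD_iu$ converges in $L^2$, and testing against local functions identifies the sum as $Au$. This proves (4), and Proposition 6 applies.

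**The bounds on $\Lambda$.** Let $i\neq j$, and let $P'$ be conditional expectation given the spins outside $\{i,j\}$. Then
$$P_iP_j-P_{ij}=(P_iP_j-P')(1-P_{ij}),$$
$$\langle f,(P_iP_j-P')g\rangle=\mathbb E\operatorname{Cov}(P_if,P_jg\mid X_{V\setminus\{i,j\}}).$$
Hence $c_{ij}$ is at most the essential supremum of the maximal correlation of the conditional law $\nu$ of $(X_i,X_j)$. Also $\Lambda\le2\sup_i\sum_jc_{ij}$, by Schur's test and $c_{ij}\le1$.

(a) Non-adjacent spins are conditionally independent given the rest, so $c_{ij}=0$ for them. Thus $\Lambda\le2\Delta$. Unless $\mu$ is a point mass, testing (1) on a function of one spin gives $\kappa\le1$. The stated constant follows.

(b) Put $w=\sum_{S\ni i,j}\|U_S\|_\infty$. With respect to a product probability measure, $\nu$ has density proportional to $e^U$ with $|U|\le w$. Hence $\nu\ge e^{-4w}\nu_1\otimes\nu_2$, where $\nu_1,\nu_2$ are its marginals. The remainder is $1-e^{-4w}$ times a coupling of $\nu_1$ and $\nu_2$. So $c_{ij}\le1-e^{-4w}\le4w$. Sum over $j$.

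(c) If nonzero, the squared maximal correlation of $\nu$ is an eigenvalue of $P_jP_i$ on functions of $x_i$, with a nonconstant eigenfunction. This operator contracts oscillations by the factor $R_{ij}R_{ji}$. Thus $c_{ij}\le\sqrt{R_{ij}R_{ji}}\le\frac12(R_{ij}+R_{ji})$, and $\|(c_{ij})\|_{2\to2}\le\|R\|_{2\to2}$. Finally, the Euclidean norm of a row is at most the operator norm. ∎

## 4. Signed interactions

### Proof of Theorem 3

The operator of $\mathcal E_\partial$ is $A=\sum_iA_i$, where
$$A_iu(x)=\frac{x_i\,\partial_iu(x)}{2\mu(x_i\mid x_{-i})}.$$
Fix $i\ne j$ and condition on the other spins. The pair $(s,t)=(x_i,x_j)$ has law $\nu(s,t)\propto e^{Jst+h_1s+h_2t}$, where $J=J_{ij}(x)$ is now a constant. Write
$$\partial_iu=\alpha+\gamma t,\qquad\partial_ju=\alpha'+\gamma s,\qquad\gamma=\partial_i\partial_ju,$$
and put $\theta=e^{-4Jst}$ and $\tilde J=st(1-\theta)/4$.

Since $\nu(s,-t)\nu(-s,t)=\theta\,\nu(s,t)\nu(-s,-t)$, the marginals of $\nu$ satisfy
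$$\frac{\nu_1(s)\nu_2(t)}{\nu(s,t)}=1+(\theta-1)\,\nu(-s,-t).$$
Insert this below, and substitute $(s,t)\to(-s,-t)$ in the second term:
$$\begin{aligned}
\mathbb E_\nu[A_iu\,A_ju]&=\frac14\sum_{s,t}st\,\frac{\nu_1(s)\nu_2(t)}{\nu(s,t)}(\alpha+\gamma t)(\alpha'+\gamma s)\\
&=\gamma^2-\mathbb E_\nu\big[\tilde J(\partial_iu-2\gamma t)(\partial_ju-2\gamma s)\big]\\
&=\mathbb E_\nu\big[\theta\gamma^2+2\tilde J\gamma(s\,\partial_iu+t\,\partial_ju)-\tilde J\,\partial_iu\,\partial_ju\big].
\end{aligned}$$
From $|J|\le\sigma$ we get
$$\theta\ge1/B,\qquad|\tilde J-J|\le2BJ^2,\qquad\tilde J^2/\theta=\tfrac14\sinh^2(2J)\le BJ^2 .$$
Let $M=(\partial_iu)^2+(\partial_ju)^2$. The middle term in the last expectation is at least $-\frac12\theta\gamma^2-4BJ^2M$. Replacing $\tilde J$ by $J$ in the final term costs at most $BJ^2M$. Averaging over the other spins gives
$$\langle A_iu,A_ju\rangle\ge\mathbb E\Big[\frac{(\partial_i\partial_ju)^2}{2B}-J_{ij}\,\partial_iu\,\partial_ju-5BJ_{ij}^2\big((\partial_iu)^2+(\partial_ju)^2\big)\Big].$$
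This also holds for $i=j$, because $\partial_i\partial_i=0$. Sum over $i,j$ and apply the hypotheses on $J(x)$ inside the expectation:
$$\|Au\|^2\ge\frac1{2B}\sum_{i,j}\|\partial_j\partial_iu\|^2-(\lambda+10B\sigma^2)\,\mathcal E_\partial(u).$$
This is (3) with $a=2B$ and $b=2B(\lambda+10B\sigma^2)$. Here $\lambda\ge0$ because $J(x)$ has trace zero. Apply Proposition 6. ∎

### Proof of Corollary 4

With high probability $\|J\|_{2\to2}\le2$, so we may take $\lambda=\sigma=2$. It remains to prove a log-Sobolev inequality for $\mathcal E_\partial$. For $\beta<1/4$ this is due to Bauerschmidt and Bodineau [BB].

For $\beta<1/2$ we iterate their argument, using the following theorem of Wang [W, Theorem 3.1]. For fixed $\beta<1/2$, with probability $1-o(1)$, for all $h$ and $f$,
$$(1-2\beta-o(1))\operatorname{Var}f\le\sum_i\|D_if\|^2 .$$

Let $K=2/(1-2\beta)$ and $m=\lceil8K\rceil$. Let $\mu_{l,h}$ be the model with interaction $lJ/m$ and field $h$, and let $Z_l(h)$ be its partition function. Apply Wang's theorem to linear functions at these finitely many temperatures. With high probability, $\operatorname{Cov}(\mu_{l,h})\preceq KI$ for all $0\le l\le m$ and all $h$.

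The matrix $S=(J+2I)/m$ satisfies $0\preceq S\preceq I/(2K)$. By the Gaussian integral formula,
$$\mu_{l+1,h}=\int\mu_{l,h+S^{1/2}z}\,\omega(dz),\qquad\omega(dz)\propto e^{-|z|^2/2}Z_l(h+S^{1/2}z)\,dz .$$
The covariance bound makes $\omega$ $\frac12$-strongly log-concave. Use a subscript $z$ for the component measures, and let $G(z)=\mathbb E_zf^2$.

Since the covariance bound holds for all fields, $\log\mathbb E_ze^{\langle v,x-\mathbb E_zx\rangle}\le K|v|^2/2$ for all $v$. The variational formula for entropy then gives $|\operatorname{Cov}_z(f^2,x)|^2\le2KG\operatorname{Ent}_zf^2$. As $\nabla G=S^{1/2}\operatorname{Cov}_z(f^2,x)$, the Bakry–Émery inequality yields
$$\operatorname{Ent}_\omega G\le\int\frac{|\nabla G|^2}G\,d\omega\le\int\operatorname{Ent}_zf^2\,d\omega .$$
Hence $\operatorname{Ent}_{\mu_{l+1,h}}f^2\le2\int\operatorname{Ent}_zf^2\,d\omega$. Since $\mathcal E_\partial$ is linear in the measure, each step loses at most a factor $2$ in $\rho$.

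Every measure on $\{\pm1\}$ satisfies $\operatorname{Ent}f^2\le2(\partial f)^2$ [DS]. So the product measures $\mu_{0,h}$ have $\rho\ge1$, and $\mu=\mu_{m,h}$ has $\rho\ge2^{-m}$. Theorem 3 gives the first assertion.

For $\pm1$-valued $f$, put $I_i=\mu(\partial_if\ne0)$. Then $\Theta(\partial_if)=I_i/(1+\frac12\log(1/I_i))$. If $\max_iI_i\ge n^{-1/2}$, the KKL bound is immediate. Otherwise every denominator is at least $\frac14\log n$, and the bound follows from (2).

Finally, let $H=\sum_{p=2}^P\beta_pn^{-(p-1)/2}\sum g_{i_1\dots i_p}x_{i_1}\cdots x_{i_p}+\langle h,x\rangle$, with distinct indices and independent standard Gaussians $g$. For fixed $x$ and a unit vector $v$, the variable $\langle v,J(x)v\rangle$ is centred Gaussian with variance $O(1/n)$. A union bound over $x$ and a $\frac14$-net of the sphere gives $\sup_x\|J(x)\|_{2\to2}=O(1)$ with high probability.

If $\sum_p\beta_p\sqrt{p^3\log p}$ is below a universal constant, then [AJKPV] gives, with high probability,
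$$\operatorname{Ent}F\le O(1)\sum_i\mathbb E\operatorname{Ent}(F\mid X_{-i})\qquad\text{for all }F\ge0 .$$
The two-point inequality turns this into (1) for $\mathcal E_\partial$, and Theorem 3 applies. ∎

## 5. Proof of Theorem 2

We build a ring of $N$ cells carrying a global charge $\chi=\pm1$. The charge can change at any cell, but only through a defect of probability of order $\varepsilon$. Each defect has order $\Delta$ exits. This lets $\varepsilon$ be exponentially small in $\Delta/\rho$ without spoiling the log-Sobolev inequality.

In this section $\lesssim$ hides universal constants. An *edge* is an unordered pair of configurations differing at one site. For a finite measure $\nu$ put
$$\mathcal D_\nu(f)=\sum_{\text{edges }\{x,x'\}}\min(\nu(x),\nu(x'))\,(f(x)-f(x'))^2 .$$
If each site has at most six values, then $\mathcal D_\mu\le10\,\mathcal E$. Indeed, an edge at site $i$ contributes at most $2\mu(x)D_if(x)^2+2\mu(x')D_if(x')^2$.

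We use the chain rule and tensorization for entropy and variance, and two standard log-Sobolev inequalities [DS]:

* The uniform measure on a product of sets of size at most three satisfies $\operatorname{Ent}f^2\lesssim\mathcal D(f)$.
* The Bernoulli$(\varepsilon)$ law, $\varepsilon\le\frac12$, satisfies $\operatorname{Ent}f^2\lesssim\varepsilon\log(1/\varepsilon)(f(1)-f(0))^2$.

We also use two elementary bounds. For any coupling $(Y,Y')$ of probability measures $\alpha,\alpha'$, and any atom $z$ of $\alpha$,
$$\big(\|f\|_{L^2(\alpha)}-\|f\|_{L^2(\alpha')}\big)^2\le\mathbb E(f(Y)-f(Y'))^2,\tag{6}$$
$$\int(f-f(z))^2\,d\alpha\le\frac2{\alpha(z)}\operatorname{Var}_\alpha f.\tag{7}$$

### Step 1: half-cubes

Let $k=2r+1\ge3$. For $s=\pm1$, let $\pi_s$ be uniform on the points of $\{\pm1\}^k$ with majority $s$. We claim
$$\operatorname{Ent}_{\pi_s}f^2\lesssim\mathcal D_{\pi_s}(f),\quad\text{and hence}\quad\operatorname{Var}_{\pi_s}f\lesssim\mathcal D_{\pi_s}(f).\tag{8}$$

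Identify the half-cube with the sets $x\subset\{1,\dots,k\}$ of size at most $r$. For any set $x$, let $x^*$ be a uniformly random subset of $x$ of size $\min(|x|,k-|x|)$. The function $\tilde f(x)=(\mathbb Ef(x^*)^2)^{1/2}$ extends $|f|$ to the whole cube.

Let $\Gamma_j$ be the set of edges between sizes $j$ and $j+1$, so $|\Gamma_j|=k\binom{2r}j$. For $j\ge r$ put $j'=\min(2r-j,r-1)$. Then $\Gamma_{j'}$ lies in the half-cube and $|\Gamma_j|\le2|\Gamma_{j'}|$.

Given an edge $\{x,x\cup\{i\}\}\in\Gamma_j$, order $x\cup\{i\}$ at random. Take $x^*$ and $(x\cup\{i\})^*$ to be initial segments of the respective sets. These two subsets are joined by a path of at most three edges of $\Gamma_{j'}$. Choose a shortest such path uniformly at random.

Permutations act transitively on $\Gamma_{j'}$. So, summed over the edges of $\Gamma_j$, the expected number of uses of each edge of $\Gamma_{j'}$ is at most $6$. By (6) and Cauchy–Schwarz,
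$$\sum_{\{x,x'\}\in\Gamma_j}(\tilde f(x)-\tilde f(x'))^2\le18\sum_{\{x,x'\}\in\Gamma_{j'}}(f(x)-f(x'))^2 .$$
Each $j'$ arises from at most two values of $j$. Therefore
$$\operatorname{Ent}_{\pi_s}f^2\le2\operatorname{Ent}_{\rm unif}\tilde f^2\lesssim\mathcal D_{\rm unif}(\tilde f)\lesssim\mathcal D_{\pi_s}(f).$$

### Step 2: adding a defect

Let $\varepsilon\le4^{-k}$ and $\ell=k^{-1}\log(1/\varepsilon)\ge1$. Fix a point $z_s\in\{\pm1\}^k$ with coordinate sum $-s$, and put
$$\pi_s^\varepsilon=(1-\varepsilon)\pi_s+\varepsilon\delta_{z_s}.$$
The point $z_s$ has $r+1$ neighbours in the support of $\pi_s$, and each of these edges has weight $\varepsilon$. Averaging over these neighbours and using (7) and (8),
$$\varepsilon\int(f-f(z_s))^2\,d\pi_s\lesssim\Big(\frac1k+\varepsilon2^k\Big)\mathcal D_{\pi_s^\varepsilon}(f)\lesssim\frac1k\,\mathcal D_{\pi_s^\varepsilon}(f).$$
Apply the chain rule, conditioning on whether the point equals $z_s$. The Bernoulli inequality, (6) and (8) give
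$$\operatorname{Ent}_{\pi_s^\varepsilon}f^2\lesssim\ell\,\mathcal D_{\pi_s^\varepsilon}(f),\qquad\operatorname{Var}_{\pi_s^\varepsilon}f\lesssim\mathcal D_{\pi_s^\varepsilon}(f).\tag{9}$$

### Step 3: a ring with a conserved charge

Let $N\ge64$. Each cell $v\in\mathbb Z_N$ has a *sign* $m_v=\pm1$ and a *label* $a_v=(d_v,p_v)\in\{-1,0,1\}\times\{\pm1\}$. If $d_v\ne0$, we say that $v$ *points at* $v+d_v$. Two cells pointing at each other form a *pair*. Call $\xi=(m,a)$ *admissible* if:

* $p_v=m_v$ whenever $d_v=0$;
* $p_v=m_vm_{v+d_v}$ whenever $d_v\ne0$ and $v$ is unpaired;
* $p_v=p_w$ for every pair $\{v,w\}$.

On admissible configurations define the probability measure and the charge
$$\bar\mu(\xi)=6^{-N}2^{-\#\text{pairs}},\qquad\chi(\xi)=\prod_{v\text{ unpaired}}m_v\prod_{\text{pairs }\{v,w\}}p_v .$$
We use two kinds of transitions between admissible configurations. A *move* at $v$ changes $m_v$ alone or $a_v$ alone. A *jump* at $v$ reverses both $m_v$ and $p_v$, with $d_v=0$. Jumps reverse $\chi$.

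**Moves preserve $\chi$.** The sign $m_v$ can change alone only if $v$ is paired, and then it does not enter $\chi$. Now suppose $a_v$ changes. A pair $\{v,w\}$ present in one configuration must be absent in the other, since it determines $a_v$ from $a_w$. Where it is absent, $w$ is unpaired and points at $v$, so $p_w=m_vm_w$. The pair therefore contributes the same factor as its two signs.

**Local connectivity.** *Suppose admissible $\xi,\xi'$ agree outside an interval of six cells. Then they are joined by $O(1)$ moves and jumps within distance three of that interval. No jump is needed if $\chi(\xi)=\chi(\xi')$.*

To see this, enlarge the interval by one or two cells on each side to an interval $I$ such that no pair of either configuration crosses an end of $I$. To *reset* $v$ means to give it the label $(0,m_v)$. Resetting an unpaired cell preserves admissibility.

In both configurations, reset the outside cells that point into $I$, and all unpaired cells of $I$. For each remaining pair $\{v,w\}\subset I$, no third cell now points at $v$ or $w$. Flip $m_v$ if necessary to get $m_vm_w=p_w$, then reset $v$, then reset $w$.

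The two configurations now agree outside $I$, have $d=0$ on $I$, and have no cell pointing into $I$. A jump is available at each cell of $I$. Two adjacent signs in $I$ can also be reversed by six moves: point the cells at each other with $p=m_vm_w$, flip both signs, and reset both cells. These double reversals generate all even sign changes on $I$, which proves the claim.

**A log-Sobolev inequality for $\bar\mu$.** Let $\mathcal M(h)$ be the sum of $\min(\bar\mu(\xi),\bar\mu(\xi'))(h(\xi)-h(\xi'))^2$ over all moves, and let $\mathcal J(h)$ be the same sum over all jumps. We claim
$$\operatorname{Ent}_{\bar\mu}h^2\lesssim\mathcal M(h)+\frac1N\,\mathcal J(h).\tag{10}$$
The same bound then holds for $\operatorname{Var}_{\bar\mu}h$.

Take independent uniform variables $d_v\in\{-1,0,1\}$ and $s_v,t_v\in\{\pm1\}$. Put $m_v=s_v$ for unpaired $v$ and $m_v=t_v$ for paired $v$. Put $p_v=p_w=s_vs_w$ on each pair, and determine the other $p_v$ by admissibility. The resulting $\xi$ has law $\bar\mu$, and $\chi=\prod_vs_v$. Each cell depends only on variables within distance two.

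For any $o\in\mathbb Z_N$, the reversal of $s_o$ and the reversals of $(s_v,s_{v+1})$, $0\le v\le N-2$, form a basis of the group $\{\pm1\}^N$. Apply the product log-Sobolev inequality in these coordinates and average over $o$. This gives
$$\operatorname{Ent}_{\bar\mu}h^2\lesssim\sum_\tau\mathbb E\big(h(\xi)-h(\xi^\tau)\big)^2+\frac1N\sum_o\mathbb E\big(h(\xi)-h(\xi^o)\big)^2 .$$
Here $\tau$ cyclically shifts one $d_v$, reverses one $t_v$, or reverses two adjacent $s_v$. The configuration $\xi^o$ results from reversing $s_o$.

Each operation alters $\xi$ within a fixed interval of six cells, and the operations $\tau$ preserve $\chi$. Replace each alteration by a path given by local connectivity, and apply Cauchy–Schwarz. Along each path $\bar\mu$ changes by a bounded factor. Each move or jump is used by boundedly many triples (operation, initial configuration, final configuration). Jumps occur only for the second sum. This proves (10).

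### Step 4: the Markov random field

Sample $\xi\sim\bar\mu$. Given $\xi$, sample independent $y_v\in\{\pm1\}^k$, with law $\pi_{m_v}^\varepsilon$ if $d_v=0$ and law $\pi_{m_v}$ otherwise. Let $\mu$ be the law of $(a_v,y_v)_{v\in\mathbb Z_N}$. Its sites are the $N$ labels and the $Nk$ bits.

The sign $m_v$ is a function of $(a_v,y_v)$: it equals $p_v$ if $d_v=0$, and the majority of $y_v$ otherwise. So $\mu$ is a product of nonnegative factors, each involving three consecutive cells. It is therefore a Markov random field of degree less than $5(k+1)$.

Let $h(\xi)=\mathbb E[f^2\mid\xi]^{1/2}$. By the chain rule, tensorization and (8)–(10),
$$\operatorname{Ent}_\mu f^2\lesssim\ell\,\mathcal D_\mu(f)+\mathcal M(h)+\frac1N\,\mathcal J(h).\tag{11}$$

Consider a move or jump $\xi\to\xi'$ at $v$. The two conditional laws have the form $\alpha\otimes\eta$ and $\alpha'\otimes\eta$, where $\alpha,\alpha'$ are laws of $(a_v,y_v)$. For any function $g$ of this cell,
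$$\iint(g(x)-g(x'))^2\,\alpha(dx)\,\alpha'(dx')\lesssim\begin{cases}\mathcal D_{\alpha+\alpha'}(g)&\text{for a move},\\ \varepsilon^{-1}\mathcal D_{\alpha+\alpha'}(g)&\text{for a jump}.\end{cases}\tag{12}$$
There are three cases to check.

* *The sign changes.* The label is fixed and $\frac12(\alpha+\alpha')$ is uniform on the cube. Use its Poincaré inequality.
* *The label changes from $a$ to $a'$.* Both laws of $y_v$ dominate $\frac12\pi_{m_v}$. Pass through the edge $\{(a,y),(a',y)\}$, with an independent $y\sim\pi_{m_v}$. Bound the two outer differences by the variance estimates in (8) and (9).
* *A jump takes $m_v=s$ to $-s$.* Pass through the edge joining $((0,s),z_s)$ to $((0,-s),z_s)$. Its endpoints have mass at least $\varepsilon$ under $\alpha$ and $\alpha'$ respectively. Use (7) and (9).

By (6), $(h(\xi)-h(\xi'))^2$ is at most the $\eta$-average of the left side of (12), applied to the sections of $f$. Moreover,
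$$\min(\bar\mu(\xi),\bar\mu(\xi'))\,(\alpha+\alpha')\otimes\eta\le\mu .$$
An edge in cell $v$ is counted for only boundedly many transitions, because either endpoint determines one of $\xi,\xi'$. Summing gives $\mathcal M(h)\lesssim\mathcal D_\mu(f)$ and $\mathcal J(h)\lesssim\varepsilon^{-1}\mathcal D_\mu(f)$.

The same argument applies to the variance, with $h=\mathbb E[f\mid\xi]$, Jensen's inequality in place of (6), and no factor $\ell$ in (11). We conclude that
$$\operatorname{Ent}_\mu f^2\lesssim\Big(\ell+\frac1{N\varepsilon}\Big)\mathcal E(f),\qquad\operatorname{Var}_\mu f\lesssim\Big(1+\frac1{N\varepsilon}\Big)\mathcal E(f).\tag{13}$$

### Step 5: the test function

The charge $\chi$ is a uniform sign, so $\operatorname{Var}\chi=1$. Changing a bit of $y_v$ within the support of $\mu$ either leaves $\xi$ unchanged or is a move. Hence $D_i\chi=0$ for every bit $i$.

Say that cell $v$ has a *defect* if the majority of $y_v$ differs from $m_v$. This has probability $\varepsilon/3$. A change of $a_v$ is a move unless cell $v$ has a defect before or after it. So resampling $a_v$ reverses $\chi$ with probability at most $2\varepsilon/3$. It follows that $\|D_i\chi\|_2^2\le2\varepsilon$ at each label site $i$.

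Since $\chi=\pm1$, we have $\|D_i\chi\|_1=\mathbb E[1-(P_i\chi)^2]=\|D_i\chi\|_2^2$. Therefore
$$\sum_i\Theta(D_i\chi)\lesssim\frac{N\varepsilon}{\log(1/\varepsilon)}.\tag{14}$$

Given $\Delta\ge20$ and $0<\rho_0\le\kappa_0\le1$, let $k$ be the largest odd integer with $5(k+1)\le\Delta$. Set
$$\varepsilon=4^{-k/\rho_0},\qquad N=\lceil\kappa_0/\varepsilon\rceil .$$
Then $N\ge\rho_04^{k/\rho_0}\ge64$ and $\kappa_0\le N\varepsilon\le2\kappa_0$. By (13), (1) holds with constants $c_1\kappa_0$ and $c_1\rho_0$, for a universal $c_1>0$. By (14), $\sum_i\Theta(D_i\chi)\lesssim\kappa_0\rho_0/\Delta$. Taking $\kappa_0=\kappa/c_1$ and $\rho_0=\rho/c_1$ proves Theorem 2. ∎

## 6. General finite-range update rules

In [V], the reversible generator is $L=\sum_xD_x$ with $D_x=\Psi_x-1$. Here $\Psi_x$ is a $\mu$-preserving Markov kernel that updates site $x$ using the spins in $x+\mathcal N$, and we take $|\mathcal N|\ge1$. As usual, $L$ is the closure of this operator on bounded local functions.

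Let $S_t=e^{tL}$, and let $\mathcal E$ now be the Dirichlet form of $L$. Then $\sum_x\|D_xg\|^2\le2\mathcal E(g)$. A function $f$ is *good with constant $K$* if $\mathcal E(S_tf)\le K\sum_x\|D_xS_tf\|^2$ for all $t\ge0$.

**Theorem 8.** *In this setting, assume (1). Every $f\in L^2(\mu)$ that is good with constant $K$ satisfies (T) with*
$$C_T=32K\Big(1+\frac{8|\mathcal N|}\kappa\Big)\Big(1+\frac1\rho\Big).$$

*Proof.* Each $D_x$ has norm at most $2$ and commutes with all but at most $\Delta:=2|\mathcal N|$ of the $D_y$. Write $y\sim x$ for the exceptions. The commutator $B_x=D_xL-LD_x$ extends from local functions to a bounded operator, with
$$\|B_xg\|\le2\sum_{y\sim x}\big(\|D_xg\|+\|D_yg\|\big).$$
Hence $D_x$ preserves $\operatorname{Dom}L$, and
$$D_xS_tf=S_tD_xf+\int_0^tS_{t-s}B_xS_sf\,ds .$$

Put $F(t)^2=\sum_x\|D_xS_tf\|^2$ and $G(t)^2=\sum_x\|S_tD_xf\|^2$. Then $F(t)\le G(t)+4\Delta\int_0^tF$, and $\int_0^\infty F^2\le\|f\|^2<\infty$. Taking $L^2[0,T]$ norms with $T=1/(8\Delta)$ gives $\int_0^TF^2\le4\int_0^TG^2$. Therefore
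$$(1-e^{-2\kappa T})\operatorname{Var}f\le2\int_0^T\mathcal E(S_tf)\,dt\le8K\sum_x\int_0^T\|S_tD_xf\|^2\,dt .$$

For $g\in L^2$ let $w=\int_0^TS_{2t}g\,dt$ and $Y=\langle g,w\rangle=\int_0^T\|S_tg\|^2\,dt$. The spectral theorem gives $\|w\|^2\le TY$ and $\mathcal E(w)\le Y/2$. Since $2eT\le1$, (1) gives $[w]^2\le(1+1/\rho)Y$. Lemma 5 then yields
$$Y\le4(1+1/\rho)\|g\|_\Phi^2 .$$
Apply this to $g=D_xf$, and use $(1-e^{-s})^{-1}\le1+1/s$. ∎
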